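\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\BrAss}{BrAss}
\DeclareMathOperator{\BrPrim}{BrPrim}
\newcommand{\BrAsshat}{\widehat{\BrAss}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\mB}{\mathfrak{B}}
\newcommand{\mW}{\mathfrak{W}}
\newcommand{\Ab}{\bar{A}}
\newcommand{\Bb}{\bar{B}}
\newcommand{\Db}{\bar{\Delta}}
\newcommand{\Tco}{T^{\mathrm{co}}}
\newcommand{\ot}{\otimes}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
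\newtheorem{lem}[thm]{Lemma}
\newtheorem{intro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Sharp structure theorems for connected braided Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Cartier-Milnor-Moore and Poincar\'e-Birkhoff-Witt theorems for braided Hopf algebras over any field and for any braiding. In characteristic zero, for finite braidings or in fusion categories, we find a natural summand of each connected Hopf algebra which determines it and has exactly the Poincar\'e-Birkhoff-Witt size. We show that no braided operad achieves this, and answer a question of Westerland in the negative.
\end{abstract}

This paper asks what should replace the Lie algebra of a Hopf algebra in a braided monoidal category $\bC$. The primitives $L$ of an ordinary connected, cocommutative Hopf algebra $A$ in characteristic zero satisfy two theorems \cite{MM}. The Cartier-Milnor-Moore theorem, $A\cong U(L)$, says that $L$ is large enough to recover $A$. The Poincar\'e-Birkhoff-Witt theorem, $\gr A\cong \Sym(L)$, says that it is no larger than necessary. In the braided setting $\Sym$ becomes the Nichols algebra $\mB$, and the primitives $P(A)$ can be too small for the second statement, even when they generate $A$.

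Westerland \cite{W} enlarges $P(A)$ to the subobject $P_\CC(A)$ that it generates under a braided operad $\CC$, and defines an enveloping algebra $U_\CC$ by a universal property. His main theorem states that
$$\mu: U_\CC(P_\CC(A))\to A$$
is an isomorphism when $A$ is primitively generated and finitely braided, the field has characteristic zero, and $\CC$ is the operad $\mW_*$ of relations in Nichols algebras. This operad is much larger than the operad $\BrPrim_*$ of operations which preserve primitives. For an ordinary enveloping algebra, $P_{\mW_*}(A)$ contains the whole commutator ideal, so the classical theorem is not a special case. Westerland asks for smaller operads, and proposes a criterion for them in his Question 9.4. He also proves a Poincar\'e-Birkhoff-Witt theorem, in which the associated graded is taken infinitely many times.

Our main tool is a \emph{projector}: a natural endomorphism of connected Hopf algebras which, among other things, fixes primitives (Definition \ref{proj_defn}). Projectors exist over every field and for every braiding.

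\begin{intro}\label{mm_intro}
Let $k$ be any field, and let $\CC$ be an operad containing the components of a projector. Then $\mu$ is an isomorphism for every primitively generated Hopf algebra $A$ in $\bC$. In characteristic zero, one may take for $\CC$:
\begin{enumerate}
\item[(a)] the operad generated by the braided Eulerian elements of $\mathbb Q[B_n]$, with no condition on the braiding;
\item[(b)] an operad $\EE$ with $\BrPrim_*\le\EE\le\mW_*$, if $A$ is finitely braided.
\end{enumerate}
In both cases the image of $\CC(n)$ in $k[S_n]$ is $\Lie(n)$.
\end{intro}

Thus (b) implies Westerland's theorem with a smaller operad: in $k[S_n]$ the dimension drops from $n!-1$ to $(n-1)!$, and for ordinary Hopf algebras we recover $A\cong U(P(A))$. The Poincar\'e-Birkhoff-Witt theorem needs neither iteration nor any hypothesis beyond connectivity.

\begin{intro}\label{pbw_intro}
Over any field, every connected Hopf algebra $A$ in $\bC$ has a natural Hopf filtration, indexed by a fixed discrete submonoid of $\mathbb Q_{\geq0}$, such that
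$$\gr A\cong\mB(L(A)),\qquad\text{where } L(A)=P(\gr A).$$
\end{intro}

One would most like a single operad for which both classical theorems hold verbatim. There is none.

\begin{intro}\label{no_intro}
Let $k$ have characteristic zero. There is a semisimple category $\bC$, all of whose objects are finitely braided, with the following properties.
\begin{enumerate}
\item[(a)] There is no operad $\CC$ such that, for every primitively generated $A$ in $\bC$, both $\mu$ is an isomorphism and $\mB(P_\CC(A))\cong A$ as objects of $\bC$.
\item[(b)] There is an operad $\BrPrim_*\le\CC\le\mW_*$ whose terms of arity at least two generate $\mW$ as a left ideal, but which does not have a perfect structure theory, and for which $\mu$ is not always an isomorphism.
\end{enumerate}
\end{intro}

Part (b) answers Question 9.4 of \cite{W}. The obstruction in (a) disappears if we work with a natural summand of $A$, and project products and coproducts back into it. We call the resulting structure a \emph{Lie system} (Definition \ref{lie_defn}). The two hypotheses below are defined in section \ref{fin_sec}. In characteristic zero, finite braidings are regular, and so are braided fusion categories over an algebraically closed field.

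\begin{intro}\label{lie_intro}
Let $\bC$ be regular or locally finite. There is an idempotent projector $e$ such that $A\mapsto eA$ is an equivalence from connected Hopf algebras to Lie systems. The primitively generated Hopf algebras correspond to the quotients of the systems $eT(V)$. If $\bC$ is regular, there is moreover a natural isomorphism of objects
$$\mB(eA)\cong A.$$
\end{intro}

In the regular case this is a Cartier-Milnor-Moore theorem in which the Lie object has exactly the Poincar\'e-Birkhoff-Witt size, and primitive generation is not assumed. The last assertion fails without regularity (Remark \ref{sharp_rem}).

Our work builds on that of Westerland, Ardizzoni and Loday. Special cases and relatives of Theorem \ref{pbw_intro} are due to Kharchenko, Ardizzoni, Meir and Ma. Section \ref{comp_sec} compares these results with ours and lists what we leave open.

\section{Background and technical lemmas}

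Throughout, $k$ is a field and $\bC$ is a $k$-linear Grothendieck abelian category with a braided monoidal structure, such that $\ot$ is exact and preserves direct sums in each variable. Categories of Yetter-Drinfeld modules and ind-completions of braided tensor categories are examples.

\subsection{Connected Hopf algebras}

For a bialgebra $A$, write $\Ab$ for the augmentation ideal, $m_n:\Ab^{\ot n}\to\Ab$ for the iterated product, and $\Db_n:\Ab\to\Ab^{\ot n}$ for the iterated reduced diagonal. Put $m=m_2$ and $\Db=\Db_2$. \emph{All our Hopf algebras are connected}, meaning that $\Ab=\bigcup_n\ker\Db_n$. Primitively generated bialgebras are connected, and the antipode on $\Ab$ is $S=\sum(-1)^nm_n\Db_n$. We use the following standard facts.

\begin{enumerate}
\item[(H1)] The subobjects $C_d=\ker\Db_{d+1}$ satisfy $\Db C_d\le C_{d-1}\ot C_{d-1}$. Hence a coalgebra map out of $A$ is injective if it is injective on $P(A)$. In particular, a nonzero Hopf ideal meets $P(A)$.
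\item[(H2)] Coalgebra maps from $A$ to the tensor coalgebra $\Tco(X)$ correspond to morphisms $p:\Ab\to X$; the components of the coalgebra map are $p^{\ot n}\Db_n$.
\item[(H3)] If $C$ is a conilpotent coalgebra without counit, $T(C)$ is a Hopf algebra, and Hopf maps $T(C)\to A$ correspond to coalgebra maps $C\to\Ab$. We give a plain object $V$ the zero diagonal.
\item[(H4)] On $V^{\ot n}\le T(V)$, the map $\Db_n$ is the quantum symmetrizer $\bS_n\in k[B_n]$. The Nichols algebra $\mB(V)=T(V)/\ker\bS$ is the image of the coalgebra map $\bS:T(V)\to\Tco(V)$ induced by the projection onto $V$ \cite{Sch}.
\end{enumerate}

A \emph{Hopf filtration} is an increasing, exhaustive filtration $F_\lambda$ of $\Ab$, with $F_0=0$, which is preserved by $m$ and $\Db$. Its indices run over a submonoid of $\mathbb Q_{\ge0}$ with finitely many elements below each bound. Exactness of $\ot$ gives $\gr(X\ot Y)=\gr X\ot\gr Y$, so $\gr A=\one\oplus\gr\Ab$ is a Hopf algebra.

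\subsection{Operads}

Let $\NN(n)$ be the ring of natural endomorphisms of the functor $X\mapsto X^{\ot n}$. It receives a map from $\BrAss(n)=k[B_n]$.

\begin{lem}\label{nat_lem}
If $X$ is graded or filtered, each $\gamma\in\NN(n)$ preserves the total grading or filtration of $X^{\ot n}$, and $\gr\gamma=\gamma$.
\end{lem}

\begin{proof}
Let $Y=X_1\oplus\dots\oplus X_n$. Naturality for the endomorphism of $Y$ which kills $X_i$ shows that every component of $\gamma(X_1\ot\dots\ot X_n)$ involves $X_i$. This holds for all $i$, so only permutations of $X_1\ot\dots\ot X_n$ occur. Now take the $X_i$ to be terms of the grading or filtration, and use naturality for $Y\to X$ and $Y\to\gr X$.
\end{proof}

Cabling extends from braids to $\NN$, by evaluating on $T(X)$ and multiplying out. This makes $\NN$ a braided operad, and $\gamma\in\NN(n)$ acts on any algebra as $m_n\gamma$. By an \emph{operad} we mean a unital braided operad $\CC$ with $\CC(0)=0$ and a map to $\NN$.

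We recall the constructions of \cite{W}. For $V\le\Ab$, let $\CC(V)$ be the smallest subobject containing $V$ and closed under the operations of $\CC$, and put $P_\CC(A)=\CC(P(A))$. If $L$ is a $\CC$-algebra with operations $\theta_c:L^{\ot n}\to L$, then $U_\CC(L)$ is the quotient of $T(L)$ by the ideal generated by the images of the maps $c-\theta_c$, for $c\in\CC(n)$. The operad has a \emph{perfect structure theory} if $P(A)\le\CC(V)$ whenever $V\le P(A)$ generates $A$.

In characteristic zero, put $\BrAsshat(n)=\varprojlim k[Q]$, the limit over finite quotients $Q$ of $B_n$. This is a product of finite dimensional simple algebras, and we regard the strict pro-suboperads of \cite{W} as families of closed right ideals. For $n\ge2$,
$$\mW(n)=\{x:\bS_nx=0\},\qquad \BrPrim(n)=\{x:\bS_{p,q}x=0\text{ for all }p,q>0\text{ with }p+q=n\},$$
where $\bS_{p,q}$ is the $(p,q)$ component of the diagonal of a tensor algebra. A star indicates that the unit has been adjoined. Both $\mW_*$ and $\BrPrim_*$ are suboperads of $\BrAsshat$, and $\mW$ is a left ideal \cite[\S\S5.2, 5.5]{W}.

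\subsection{Finiteness conditions}\label{fin_sec}

An object $X$ is \emph{finitely braided} if each $B_n$ acts on $X^{\ot n}$ through a finite group. It has \emph{finite type} if each $k[B_n]$ acts through a finite dimensional algebra. We call $\bC$ \emph{locally finitely braided}, or \emph{locally finite}, if every object is a directed union of subobjects of the respective kind.

Both properties of $X$ pass to $\one\oplus X\oplus\dots\oplus X^{\ot d}$. Indeed the pure braid group, which has finite index, acts by cabling on each of the finitely many summands of a tensor power. They also pass to sums of copies and to subquotients. So the subquotients of sums of tensor powers of $X$ form a category $\langle X\rangle$ which satisfies our conventions and has the corresponding local property. To study a single finitely braided Hopf algebra $A$, we may replace $\bC$ by $\langle A\rangle$.

If $\bC$ is locally finite, $\bS_n$ has a \emph{Drazin inverse} in $\NN(n)$. This is zero on the generalized kernel of $\bS_n$, and inverse to $\bS_n$ on the other primary components.

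\begin{defn}
$\bC$ is \emph{regular} if there are $\beta_n\in\NN(n)$ with $\bS_n\beta_n\bS_n=\bS_n$ for all $n$.
\end{defn}

\begin{lem}\label{reg_lem}
Let $k$ have characteristic zero. Then $\bC$ is regular in each of these cases:
\begin{enumerate}
\item[(a)] $\bC$ is locally finitely braided. Here $\beta_n$ may be taken to be the Drazin inverse, which comes from $\BrAsshat(n)$.
\item[(b)] $\bC$ is semisimple, $\End(s)=k$ for each simple object $s$, and tensor products of simple objects have finite length.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $*$ be the anti-involution of $\mathbb Q[B_n]$ which inverts braids, and let $h$ be the positive half twist. The positive lift of any permutation divides $h$ on both sides, with complements that are again such lifts. Hence $\bS_n^*=h^{-1}\bS_n=\bS_nh^{-1}$. So $\bS_n$ is normal, and therefore diagonalizable, in each $\mathbb C[Q]$. Its Drazin inverse then satisfies the required equation.

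(b) Write $X=\bigoplus_ss\ot M_s$. For an unordered tuple $\mathbf s=(s_1,\dots,s_n)$ of simple objects, let $G\le S_n$ be its stabilizer, and put $N_{\mathbf s}=\bigoplus_{\tau\in S_n}s_{\tau(1)}\ot\dots\ot s_{\tau(n)}$. Let $G$ act by relabelling the summands. Naturally in $X$,
$$X^{\ot n}=\bigoplus_{\mathbf s}N_{\mathbf s}\ot_G(M_{s_1}\ot\dots\ot M_{s_n}),$$
and $\bS_n$ acts through the algebras $\End_G(N_{\mathbf s})$. These are finite dimensional and semisimple by Maschke's theorem, so we can choose $\beta_n$ in each of them.
\end{proof}

\section{A Poincar\'e-Birkhoff-Witt type theorem}

We will build a filtration by alternately adjoining products, and elements whose diagonal lies in what has already been built. The weights are chosen so that these two kinds of step never receive the same weight.

\subsection{The weights}

\begin{lem}
There is a monoid $\Lambda=\{0=\lambda_0<\lambda_1<\lambda_2<\cdots\}\subset\mathbb Z[\frac12]$, with $\lambda_1=1$ and $\lambda_i\to\infty$, such that for $i\ge1$ the element $\lambda_i$ is a sum of two positive elements of $\Lambda$ if and only if $i$ is even.
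\end{lem}

\begin{proof}
Suppose that $\lambda_1,\dots,\lambda_i$ are the $i$ smallest positive elements of the monoid they generate, and let $\lambda^*$ be its next element. Put $\lambda_{i+1}=\lambda^*$ if $i$ is odd, and $\lambda_{i+1}=(\lambda_i+\lambda^*)/2$ if $i$ is even. The supposition persists, and $\lambda_{i+1}$ is a sum of earlier terms exactly in the first case. If the sequence had a finite supremum $s$, each $\lambda_{2i}$ would be a sum of two of the finitely many terms which are at most $s-1$. This is impossible. So the sequence is unbounded, and it exhausts the monoid it generates.
\end{proof}

The positive terms begin $1,2,\frac52,3,\frac{13}4,\frac72,\frac{15}4,4$.

\subsection{The filtration}

\begin{defn}
The \emph{weight filtration} of a Hopf algebra $A$ consists of the subobjects $F_i\le\Ab$, of weight $\lambda_i$, defined by $F_0=0$ and
$$G_i=\sum_{\lambda_p+\lambda_q\le\lambda_i}F_p\ot F_q,\qquad
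F_i=\begin{cases}\Db^{-1}(G_i),& i\text{ odd},\\ F_{i-1}+m(G_i),& i\text{ even}.\end{cases}$$
Here $p,q\ge1$, so $G_i$ involves only earlier terms.
\end{defn}

This is natural in $A$, and $F_1=P(A)$. The choice of weights gives
\begin{equation}\label{odd_eqn}
G_i=G_{i-1}\quad\text{for odd }i.
\end{equation}

\begin{proof}[Proof of Theorem \ref{pbw_intro}]
We first show by induction that $F_{i-1}\le F_i$, that $m(G_i)\le F_i$, and that $\Db F_i\le G_i$. For odd $i$ these follow from (\ref{odd_eqn}) and the previous step. For even $i$ only the last needs proof. By the bialgebra axiom and naturality of the braiding, $\Db(F_pF_q)$ lies in a sum of terms $F_{p'}F_{q'}\ot F_{p''}F_{q''}$ of total weight at most $\lambda_p+\lambda_q$. Some of the four factors may be replaced by the unit, but neither side of the tensor product is the unit. Each side therefore has weight less than $\lambda_i$, and the inductive hypothesis puts the term in $G_i$.

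If $C_{d-1}\le F_p$, then (H1) gives $C_d\le F_i$ for any odd $i$ with $\lambda_i\ge2\lambda_p$. So the filtration is exhaustive, and it is a Hopf filtration.

Put $H=\gr A$ and $H_i=F_i/F_{i-1}$. Exactness of $\ot$ identifies the part of $\bar H\ot\bar H$ of weight $\lambda_i$ with $G_i/G_{i-1}$. For odd $i$ this vanishes, so $H_i$ is primitive and contains no nonzero products. For even $i$, $H_i$ consists of products. It contains no nonzero primitives, since
$$\Db^{-1}(G_{i-1})=F_{i-1}.$$
Thus $L=\bigoplus_{i\text{ odd}}H_i$ equals $P(H)$, and $\bar H=L\oplus\bar H^2$.

By induction on weight, the Hopf map $T(L)\to H$ is surjective. The projection $\bar H\to L$ induces a coalgebra map $H\to\Tco(L)$, which is injective by (H1). By (H2) and (H4), the composite $T(L)\to\Tco(L)$ is $\bS$. Hence $H=\mB(L)$.
\end{proof}

\begin{cor}\label{pres_cor}
Let $\bC$ be semisimple, over any field. Any choice of splittings $H_i\to F_i$ for odd $i$ induces a surjection $T(L(A))\to A$ whose kernel has associated graded $\ker\bS$. That is, $A$ is presented by the generators $L(A)$ and the relations of $\mB(L(A))$, deformed by terms of lower weight.
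\end{cor}

\begin{proof}
The map is filtered, and its associated graded is the surjection $T(L(A))\to\mB(L(A))$. It is therefore surjective on each term of the filtration, and its kernel is as stated.
\end{proof}

\begin{rem}\label{classical_rem}
Suppose that the filtration by powers of $P=P(A)$ has associated graded $\mB(P)$. An induction on $i$ then gives $F_i=\sum_{1\le n\le\lambda_i}P^n$, so $L(A)=P$. For enveloping algebras in characteristic zero, and restricted enveloping algebras in characteristic $p$, we thus get the classical filtration.
\end{rem}

\section{Projectors}

\subsection{Definition and examples}

For a Hopf subalgebra $B\le A$, write $B^+=\Db^{-1}(\Bb\ot\Bb)\le\Ab$.

\begin{defn}\label{proj_defn}
A \emph{projector} is an endomorphism $\pi$ of $\Ab$, natural in the Hopf algebra $A$, such that:
\begin{enumerate}
\item[(P1)] on each $T(V)$, $\pi$ preserves word length;
\item[(P2)] $(1-\pi)(B^+)\le\Bb$ for every Hopf subalgebra $B\le A$.
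\end{enumerate}
Its \emph{components} are its restrictions $\pi_n\in\NN(n)$ to $V^{\ot n}\le T(V)$. We do not require $\pi$ to be idempotent.
\end{defn}

Taking $B=\one$ shows that $\pi$ is the identity on $P(A)$. Naturality for $T(P(A))\to A$ shows that $\pi m_n=m_n\pi_n$ on $P(A)^{\ot n}$.

\begin{lem}\label{gen_lem}
Let $\pi$ be a projector.
\begin{enumerate}
\item[(a)] Every Hopf ideal $I\le A$ is generated by $\pi(I)$.
\item[(b)] If $A$ is generated by $C\le\Ab$, where $\Db C\le C\ot C$, then it is generated by $\pi(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Naturality gives $\pi(I)\le I$. Let $I'$ be the sum of all Hopf ideals contained in the ideal $(\pi I)$. If $I'\ne I$, then $X=(I/I')\cap P(A/I')$ is nonzero by (H1). Since $X=\pi X$, it lies in the image of $\pi(I)$. The preimage of the Hopf ideal generated by $X$ is then a Hopf ideal in $(\pi I)$ larger than $I'$, a contradiction.

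(b) Let $B_d$ be the Hopf subalgebra generated by $C\cap C_d$. By (H1) and (P2), $C\cap C_d\le\pi(C)+\Bb_{d-1}$. Now induct on $d$.
\end{proof}

For $n\ge2$ and $\gamma\in\NN(n)$, put
$$J(\gamma)=m_n\,\gamma\,\Db_n:\Ab\to\Ab.$$
This is natural and carries $B^+$ into $\Bb$. By Lemma \ref{nat_lem} it preserves gradings and Hopf filtrations, and commutes with $\gr$. It vanishes on the terms of the weight filtration of weight less than $n$. So for any sequence $\gamma_n\in\NN(n)$, the operators
$$1+\sum_{n\ge2}J(\gamma_n)\qquad\text{and}\qquad\cdots(1-J(\gamma_3))(1-J(\gamma_2))$$
are well defined, and are projectors. For instance, $1-m\Db$ is a projector over every field.

\begin{exmp}\label{euler_exmp}
In characteristic zero, the convolution logarithm of the identity,
$$\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\,m_n\Db_n,$$
is a projector. Its components lie in $\mathbb Q[B_n]$; we call them the \emph{braided Eulerian elements}. On the tensor algebra of an ordinary vector space, it is the classical projection onto the free Lie algebra \cite[Ch.~3]{Re}.
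\end{exmp}

\subsection{An idempotent projector}

Suppose that $\bC$ is regular, with $\beta_n$ as in the definition. Failing that, suppose that $\bC$ is locally finite, and let $\beta_n$ be the Drazin inverse of $\bS_n$. Following the pattern of Loday's idempotent \cite{Lo}, put
\begin{equation}\label{pi_eqn}
\pi=\cdots(1-J(\beta_4))(1-J(\beta_3))(1-J(\beta_2)).
\end{equation}

\begin{prop}\label{idem_prop}
The operator $\pi$ is locally algebraic on each $\Ab$, and the projection $e$ onto its generalized $1$-eigenspace is an idempotent projector. Write $eA=e(\Ab)$. If $\bC$ is regular, then:
\begin{enumerate}
\item[(a)] For any Hopf filtration with $\gr A=\mB(M)$, $\gr e$ is the projection onto $M$. In particular $\gr(eA)=L(A)$ for the weight filtration, and $e\mB(V)=V$.
\item[(b)] Identify $\mB_n(eA)$ with the image of the idempotent $\beta_n\bS_n$ on $(eA)^{\ot n}$. Then multiplication gives a natural isomorphism of objects $\mB(eA)\to A$.
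\end{enumerate}
\end{prop}

\begin{proof}
First let $\bC$ be regular. Every factor of (\ref{pi_eqn}) preserves each $\mB_n(M)$, and is the identity on $M$. For $n\geq 2$, the factor $1-J(\beta_n)$ acts on $\mB_n(M)$ as $1-\beta_n\bS_n$. This is zero, because $\bS_n(1-\beta_n\bS_n)=0$. So $\gr\pi$ is the projection onto $M$ for any filtration as in (a), and $\pi^2-\pi$ strictly lowers such a filtration. By Theorem \ref{pbw_intro}, $\pi$ is locally algebraic. On each term of the filtration, $e=f(\pi)$ for a polynomial with $f(0)=0$ and $f(1)=1$. This proves (a).

The map in (b) is filtered by weight. By (a) and Lemma \ref{nat_lem}, its associated graded is
$$\bigoplus_n\beta_n\bS_n\bigl(L(A)^{\ot n}\bigr)\longrightarrow\mB(L(A)).$$
This is an isomorphism, since $\ker\beta_n\bS_n=\ker\bS_n$. So the map in (b) is one too.

Now let $\bC$ be locally finite. If $X$ has finite type, then so does $X\oplus\dots\oplus X^{\ot n}$, and $\beta_r$ acts on the $r$th tensor power of the latter as a polynomial in $\bS_r$. Hence $\pi_n$ acts on $X^{\ot n}$ through the finite dimensional image of $k[B_n]$. So $\pi$ is locally algebraic on every Nichols algebra, in particular on $\gr A$. It is then locally algebraic on each term of the weight filtration of $A$, since this property is closed under extensions.

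In both cases $e$ is natural and satisfies (P1). The operator $\pi$ preserves $\Bb\le B^+$ and is the identity on $B^+/\Bb$, so the same holds for $e$. This is (P2).
\end{proof}

\begin{rem}\label{sharp_rem}
Without regularity there need not be any projector which kills $\mB_{\ge2}(V)$ for all $V$. For vector spaces in characteristic $p$, the component $\pi_p$ is an element of $k[S_p]$. Its coefficients sum to $1$, because $x^p\in k[x]$ is primitive. So it fixes the nonzero element $x_1\cdots x_p$ of $\mB(V)$.

In any characteristic, let $V=k\{x_1,x_2\}$ have the braiding $\sigma(x\ot x')=gx'\ot x$, where $gx_1=-x_1$ and $gx_2=x_1-x_2$. Then $\ker\bS_2=kx_1^2$. The primitive $x_2^2$ of $T(V)/(x_1)$ therefore has no representative in $V+\ker\bS$. This also shows that the relations of Nichols algebras do not have a perfect structure theory for general braidings.
\end{rem}

\section{Cartier-Milnor-Moore type theorems}

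\subsection{Operads containing a projector}

\begin{prop}\label{mm_prop}
Let $\CC$ be an operad whose image in $\NN$ contains the components of a projector $\pi$. Let $A$ be generated by $V\le P(A)$, and put $L=\CC(V)$. Then $P(A)\le L$, and $\mu:U_\CC(L)\to A$ is an isomorphism.
\end{prop}

\begin{proof}
Let $q:T(V)\to A$ be the quotient map, with kernel $I$. Then
$$P(A)\le\pi(\Ab)=\sum_nq(\pi_nV^{\ot n})\le L.$$

Let $j:L\to U_\CC(L)$ be the natural map, and let $\rho:T(V)\to U_\CC(L)$ be the algebra map extending $j|_V$. Thus $\mu\rho=q$. The defining relations say that $j\theta_c=m_nc\,j^{\ot n}$. So the preimage under $j$ of the image of $\rho$ is closed under $\CC$. It contains $V$, hence equals $L$, and $\rho$ is surjective.

The same relations give $\rho(\pi_nV^{\ot n})\le j(L)$. The map $\mu$ is injective on $j(L)$, because $\mu j$ is the inclusion. It follows that
$$\rho(\pi I)\le j(L)\cap\ker\mu=0.$$
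By Lemma \ref{gen_lem}(a), $\rho(I)=0$. So $\mu$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mm_intro}]
The first assertion is Proposition \ref{mm_prop}, and (a) follows from Example \ref{euler_exmp}.

For (b), work in $\langle A\rangle$ with the Drazin inverses of Lemma \ref{reg_lem}(a). The components $\pi_n$ of (\ref{pi_eqn}) are sums of products of cablings of the $\beta_r$ and elements of $k[B_n]$, so they define elements of $\BrAsshat(n)$. So do the $e_n$: in each $k[Q]$ we have $e_n=f(\pi_n)$ with $f(0)=0$ and $f(1)=1$. Let $\EE$ be the closed suboperad that the $e_n$ generate.

For $n\geq 2$, the leftmost factor of $\pi_n$ is $1-\beta_n\bS_n$. So $\bS_ne_n=0$, and $\EE\le\mW_*$. Each term of the $n$th component of $J(\beta_r)$ has some $\bS_{p,q}$ as a right factor. So $\pi_n$ and $e_n$ fix $\BrPrim(n)$ under left multiplication, and
\begin{equation}\label{prim_eqn}
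\BrPrim(n)\le e_n\BrAsshat(n)\le\EE(n).
\end{equation}

Finally, let $V$ be an ordinary vector space. Proposition \ref{idem_prop}(a), applied to the classical Poincar\'e-Birkhoff-Witt filtration, shows that $eT(V)$ is the free Lie algebra on $V$. The same holds for the image of the projector of Example \ref{euler_exmp}. Taking $\dim V=n$, we see that in both cases the $n$th component generates the right ideal $\Lie(n)\le k[S_n]$. Since $\Lie$ is an operad, the last assertion follows.
\end{proof}

\subsection{Lie systems}

In this section $e$ is any idempotent projector.

\begin{defn}\label{lie_defn}
A \emph{bracket system} is an object $L$ with morphisms $\ell_n:L^{\ot n}\to L$ and $\delta_n:L\to L^{\ot n}$ for $n\ge2$. Maps of bracket systems commute with all of these. For a Hopf algebra $A$, we make $eA$ a bracket system by restricting
$$\ell_n=e\,m_n\qquad\text{and}\qquad\delta_n=e^{\ot n}\Db_n.$$
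A \emph{Lie system} is a quotient of $eT(C)$, for some conilpotent coalgebra $C$.
\end{defn}

This imitates the description of Lie algebras as the quotients of the objects $P(T(V))$. For ordinary vector spaces in characteristic zero, with $e$ as in Proposition \ref{idem_prop}, the cobrackets of $eT(V)$ vanish. Each $\ell_n$ is a Lie polynomial, and $\ell_2$ is half the commutator. So in that case the quotients of the $eT(V)$ are precisely the Lie algebras.

Two facts will be used repeatedly. By Lemma \ref{gen_lem}(b), $eA$ generates $A$. By (H1), the coalgebra map $\iota_A:A\to\Tco(eA)$ induced by $e$ is injective.

\begin{prop}\label{full_prop}
Every map of bracket systems $f:eA\to eA'$ extends uniquely to a Hopf map $A\to A'$.
\end{prop}

\begin{proof}
Uniqueness holds because $eA$ generates. For existence, regard $A'$ as a subcoalgebra of $\Tco(eA')$ via $\iota_{A'}$, and put $\hat f=\Tco(f)\,\iota_A$. Since $f$ commutes with the $\delta_n$, the map $\hat f$ restricts to $f$ on $eA$. Let $B$ be the largest subcoalgebra of $A$ which $\hat f$ carries into $A'$. Let $\phi:B\to A'$ be the resulting coalgebra map; it satisfies $e\phi=fe$ on $\Bb$.

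Let $g:T(\Bb)\to A$ and $g':T(\Bb)\to A'$ be the Hopf maps extending the inclusion and $\phi$. Let $E\le T(\Bb)$ be the image of the generating coalgebra $\Bb$ under the operator $e$ of $T(\Bb)$. By naturality, $g(E)\le eA$, and $g'=fg$ on $E$. Hence, on $E^{\ot n}$,
$$e\,g'\,m_n=\ell_n\,f^{\ot n}g^{\ot n}=f\,\ell_n\,g^{\ot n}=f\,e\,g\,m_n,$$
where $\ell_1$ is the identity. By Lemma \ref{gen_lem}(b), $E$ generates $T(\Bb)$. So $eg'=feg$ on the augmentation ideal, and (H2) gives $g'=\hat fg$. The image of $g$ is therefore a subcoalgebra which $\hat f$ carries into $A'$, so it lies in $B$. Thus $B$ is a Hopf subalgebra, and $\phi g=g'$ shows that $\phi$ is a Hopf map.

By (P2), $B^+\le\Bb+eA$. So $\hat f$ carries the subcoalgebra $\one\oplus B^+$ into $A'$, and $B^+=\Bb$ by maximality. Now (H1) gives $C_d\le\Bb$ for all $d$, so $B=A$.
\end{proof}

\begin{prop}\label{quot_prop}
Let $f:eA\to L$ be a surjective map of bracket systems. Then $\ker f$ generates a Hopf ideal $I$, and $f$ induces an isomorphism $e(A/I)\cong L$.
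\end{prop}

\begin{proof}
Let $I$ be the sum of all Hopf ideals $I'$ with $eI'\le\ker f$. It suffices to show that $eI=\ker f$, by Lemma \ref{gen_lem}(a) and the equality $e(A/I)=eA/eI$. Replacing $A$ by $A/I$, we may assume that $I=0$.

The coalgebra map $\hat f=\Tco(f)\,\iota_A$ kills $\ker f$, because $f$ commutes with the $\delta_n$. If $\ker f\ne0$, then (H1) shows that $X=P(A)\cap\ker\hat f$ is nonzero. We have $X\le eA$ and $f(X)=0$. The Hopf ideal generated by $X$ is the sum of the images of the objects $(eA)^{\ot i}\ot X\ot(eA)^{\ot j}$ under multiplication. On each of these, $fe\,m_n=\ell_nf^{\ot n}=0$. This contradicts $I=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie_intro}]
Take $e$ from Proposition \ref{idem_prop}, which also gives the last assertion. Each $A$ is a quotient of $T(\Ab)$, so $eA$ is a Lie system. The functor is fully faithful by Proposition \ref{full_prop}, and essentially surjective by Proposition \ref{quot_prop}. By the same two results, $A$ is a quotient of some $T(V)$ if and only if $eA$ is a quotient of some $eT(V)$.
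\end{proof}

The inverse equivalence is explicit: it carries $eT(C)/R$ to $T(C)/(R)$.

\section{The proof of Theorem \ref{no_intro}}

In this section $k$ has characteristic zero, and $\bC$ is the category of $\mathbb N^3$-graded vector spaces with the braiding $\sigma(x\ot x')=\chi(x,x')\,x'\ot x$. To specify the bicharacter $\chi$, let $a,b,y$ have the three standard degrees, in that order, and put
$$\chi(a,b)=\chi(a,y)=\chi(b,y)=1.$$
The other six values on these letters are $-1$. Pure braids act by signs, so every object is finitely braided. We use the projector $e$ from the proof of Theorem \ref{mm_intro}(b). Degrees are ordered componentwise, and $[\,,]$ is the ordinary commutator.

\subsection{A test algebra}

Let $V=k\{a,b,y\}$. The elements $u=a^2$ and $v=b^2$ of $T(V)$ are primitive and braid trivially with everything. So $r=[a,v]$ is primitive too. Put
$$A=T(V)/(u),\qquad w=abab+baba,\qquad w^-=abab-baba,$$
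and name the degrees $\omega=(2,2,0)$ and $\alpha=(2,2,1)$. The words not containing $aa$ form a basis of $A$. In $A$ we have $ar=-ra=-abba$, and expanding the diagonal gives
\begin{equation}\label{w_eqn}
\Db w=a\ot r+r\ot a,\qquad\Db(ar)=a\ot r-r\ot a.
\end{equation}
Consider the element
$$z=[w,y]-ayr-rya\in A_\alpha.$$
It is nonzero, since it involves the word $ababy$. It is primitive, since $\Db[w,y]$ and $\Db(ayr+rya)$ both equal
$$a\ot(ry+yr)+r\ot(ay+ya)+[a,y]\ot r+[r,y]\ot a.$$

\begin{lem}\label{test_lem}
\begin{enumerate}
\item[(a)] $eA_\omega\ne0$, and $[w',y]$ is not primitive for any nonzero $w'\in A_\omega$.
\item[(b)] In the degrees $d<\alpha$ other than $\omega$, $eA$ is spanned by the primitives $a,b,y,v,r,[y,v]$.
\item[(c)] $eA_\alpha=kz$.
\item[(d)] The primitives of $T(V)$ of degree $\alpha$ map to zero in $A$.
\item[(e)] $(\ker\bS)_\alpha$ lies in the ideal of $T(V)$ generated by the $(\ker\bS)_d$ with $d<\alpha$.
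\end{enumerate}
\end{lem}

\begin{proof}
(a) The space $A_\omega$ has basis $w,w^-,ar$. By (\ref{w_eqn}), $w$ is a nonzero primitive in $A/(r)$. So $e(A/(r))_\omega\ne0$, and hence $eA_\omega\ne0$.

The element $\Db w^-$ contains the term $-2b\ot aba$. With (\ref{w_eqn}), this shows that $\Db$ is injective on $A_\omega$. Write $\Db w'=\sum w_1\ot w_2$. The part of $\Db[w',y]$ with $y$ on the left is $\sum[w_1,y]\ot w_2$. This is nonzero, since $x\mapsto[x,y]$ is injective on the span of the nonempty basis words in $a$ and $b$.

(b) The square of the antipode acts in degree $(i,j,l)$ of $A$, and so of $\gr A$, by $(-1)^{ij+il+jl}$. It fixes $L(A)$. By Proposition \ref{idem_prop}(a), $eA$ vanishes wherever this sign is $-1$. This leaves the degrees of the letters, of $u$ and $v$, and of the words $xx'x$ with $x\in\{a,b\}$ and $x'\ne x$.

The word $xx'x$ is nonzero in $\mB(V)$, since it occurs with coefficient $2$ in its own image under $\bS_3$. As $e$ kills $\mB_{\ge2}(V)$, it follows that $eA$ in this degree lies in the span of $x^2x'$ and $x'x^2$. For $x=a$ this span is zero. For $x=b$, the equation $(1+\sigma)e_2=0$ shows that $e$ carries it into $k[x',v]$.

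For the remaining parts, let $H$ be $\gr A$, or a quotient of $T(V)$ in which $y\neq0$. Write $H^j$ for its part of degree $j$ in $y$. Then $H^1$ is a right Hopf module over $H^0$. Let $\sum Z'\ot Z''$ be the component of $\Delta Z$ in $H^1\ot H^0$, and put $\Pi(Z)=\sum Z'S(Z'')$. By the fundamental theorem of Hopf modules \cite{HS}, $\Pi$ is a projection of $H^1$ onto the coinvariants $K$, with kernel $H^1\bar H^0$. The primitives of $H^1$ lie in $K$.

Let $\partial Z\ot y$ be the component of $\Delta Z$ in $H^0\ot ky$. For $X\in H^0$, define
$$\ad X=\Pi(Xy),\qquad\Phi(X)=\partial(\ad X).$$
If $H$ is generated by $V$, then $K=\ad(H^0)$. In that case,
\begin{equation}\label{crit_eqn}
\text{every primitive in }H_\alpha\text{ is }\ad X\text{ for some }X\in H_\omega\text{ with }\Phi(X)=0.
\end{equation}
For $x\in\{a,b\}$ we have $\ad(xX)=x\ad X-\chi(x,Xy)(\ad X)x$. Applying $\partial$, and using $\chi(x,y)\chi(y,x)=-1$, gives
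$$\Phi(1)=1,\qquad\Phi(xX)=x\,\Phi(X)+\chi(x,X)\,\Phi(X)\,x.$$
In $T(V)$ this recursion gives $\Phi(u)=\Phi(v)=0$, and
\begin{align*}
\Phi(ab)&=2(ab+ba),&\Phi(ba)&=2(ba-ab),\\
\Phi(bab)&=4bab+2(av+va),&\Phi(aba)&=4aba-2(ub+bu),\\
\Phi(bba)&=2[v,a],&\Phi(aab)&=2[u,b].
\end{align*}
One more step gives, in degree $\omega$, $\Phi(uv)=\Phi(vu)=0$ and
\begin{equation}\label{phi_eqn}
\begin{aligned}
\Phi(w)&=4[u,v],&\Phi(abba)&=4abba-2(uv+vu),\\
\Phi(w^-)&=8w^-,&\Phi(baab)&=4baab-2(uv+vu).
\end{aligned}
\end{equation}

(c) By (\ref{phi_eqn}), $\Phi$ has eigenvalues $0,8,4$ on $A_\omega$. Put $\Theta=\ad\circ\,\partial:K\to K$. For $H=A$, the map $\ad:A_\omega\to K_\alpha$ is onto and intertwines $\Phi$ with $\Theta$. So $0$ is at most a simple root of the characteristic polynomial of $\Theta$ on $K_\alpha$.

Both $\Pi$ and $\Theta$ preserve the weight filtration, and induce the operators of the same names on $\gr A$. Thus the same bound holds for $\gr A$. There $L(A)_\alpha$ lies in $K_\alpha$ and is killed by $\Theta$. Hence $\dim eA_\alpha=\dim L(A)_\alpha\le1$, and $z$ is a nonzero element of $eA_\alpha$.

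(d) By (\ref{phi_eqn}), the kernel of $\Phi$ on $T(V)_\omega$ is spanned by $uv$ and $vu$. These vanish in $A$. Now apply (\ref{crit_eqn}).

(e) Let $H$ be the quotient of $T(V)$ by the ideal in question, which is a Hopf ideal. The image of $(\ker\bS)_\alpha$ in $H$ is primitive. The elements $u$ and $v$ vanish in $\mB(V)$, and by (\ref{w_eqn}) so does $w$. So $H_\omega$ is spanned by $w^-$, and $\Phi$ is injective on it. By (\ref{crit_eqn}), $H_\alpha$ has no nonzero primitives.
\end{proof}

\subsection{No operad has both properties}

\begin{proof}[Proof of Theorem \ref{no_intro}(a)]
Suppose that $\CC$ has both properties. If $X_0=0$, then $\dim\mB(X)_d$ is $\dim X_d$ plus a quantity which depends only on the dimensions of $X$ in degrees less than $d$. So $\mB(X)$ determines the dimensions of $X$, when they are finite. Since $\mB(P_\CC(A))\cong A\cong\mB(eA)$, the object $M=P_\CC(A)$ has the same dimensions as $eA$. By Lemma \ref{test_lem}, $M$ contains some nonzero $w'$ of degree $\omega$, and $\dim M_\alpha=1$.

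Let $W=kw'\oplus ky$. The same count gives $P_\CC(\mB(W))=W$. So $U_\CC(W)$ is the quotient of $T(W)$ by the ideal generated by the $\CC(n)W^{\ot n}$ with $n\ge2$. This quotient is $\mB(W)$ by assumption, so the relation $w'\ot y-y\ot w'$ of $\mB(W)$ lies in $\CC(2)W^{\ot2}$. As $M$ is closed under $\CC$, we get $[w',y]\in M_\alpha$. But $M_\alpha$ also contains the nonzero primitive $z$, and $[w',y]$ is not primitive. Hence $\dim M_\alpha\ge2$, a contradiction.
\end{proof}

\subsection{Generating the Woronowicz ideal is not enough}

\begin{proof}[Proof of Theorem \ref{no_intro}(b)]
Define $M\le\Ab$ by
$$M_d=eA_d\ \ (d<\alpha),\qquad M_\alpha=[eA_\omega,y],\qquad M_d=A_d\ \ (d\not\le\alpha).$$
Let $\CC(n)$ consist of those $c\in\mW_*(n)$ with $m_nc(M^{\ot n})\le M$. This is a closed suboperad of $\mW_*$, and $\CC(n)=\mW(n)$ for $n\ge6$. We have $\CC(V)\le M$, while $z\notin M$ by Lemma \ref{test_lem}(a). So $\CC$ does not have a perfect structure theory.

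We claim that $e_n\in\CC(n)$ for $2\le n\le4$. Let $x_1,\dots,x_n\in M$ be homogeneous, of total degree $d\le\alpha$, and put $x=m_ne_n(x_1\ot\dots\ot x_n)$. If some $x_i$ has degree $\omega$, then $n=2$ and the other is a multiple of $y$. In this case $x$ is a multiple of their commutator, and lies in $M$.

Otherwise we may take the $x_i$ from the list in Lemma \ref{test_lem}(b). They are primitive, so $x=e(x_1\cdots x_n)\in eA_d$. This settles the case $d<\alpha$. If $d=\alpha$, then since $n<5$, one of $v,r,[y,v]$ occurs among the $x_i$, and so $b$ does not. Hence $x$ lies in the subalgebra generated by $a,v,y$. This subalgebra does not contain $z$, which involves the word $ababy$. By Lemma \ref{test_lem}(c), $x=0$. The claim follows.

By (\ref{prim_eqn}), $\BrPrim(n)\le\CC(n)$ for $n\le4$. The part of $M^{\ot5}$ in degrees at most $\alpha$ is $T(V)_\alpha$, so the same holds for $n=5$ by Lemma \ref{test_lem}(d). Thus $\BrPrim_*\le\CC$.

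Let $\II\le\mW$ be the left ideal generated by the $\CC(n)$ with $n\ge2$. We must show that $\II(n)=\mW(n)$ for $n\le5$. Let $N$ be the part of $M^{\ot n}$ in degrees at most $\alpha$. Write $\BrAsshat(n)=R'\times R''$, where $R''$ annihilates $N$ and the semisimple algebra $R'$ acts faithfully. By definition, $\mW(n)\cap R''\le\CC(n)$. A right ideal of $R'$ is determined by its product with $N$, so it suffices to show that $\mW(n)N\le\II(n)N$. For $n\le4$ this follows from the claim, together with Lemma \ref{gen_lem}(a) for the Hopf ideal $\ker\bS\le T(M)$. For $n=5$ it then follows from Lemma \ref{test_lem}(e).

It remains to exhibit a failure of $\mu$. Let $A'=A/(z)$, and let $M'$ be the image of $M$ in $A'$. Then $M'$ is closed under $\CC$, and contains $P(A')$ because $eA'_\alpha=0$. So it contains $L=P_\CC(A')$. Let $\tau$ denote the quotient by all degrees $d\not\le\alpha$. Since $z\notin M$, the map $\tau M\to\tau M'$ is an isomorphism of $\CC$-algebras. The composite
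$$L\to\tau M'\cong\tau M\le\tau A$$
therefore induces an algebra map $U_\CC(L)\to\tau A$ which fixes $a,b,y$. The polynomial defining $z$ is nonzero in $\tau A$, hence in $U_\CC(L)$. It is killed by $\mu:U_\CC(L)\to A'$.
\end{proof}

\section{A comparison with existing constructions}\label{comp_sec}

The operads $\BrPrim_*$ and $\mW_*$, the functors $P_\CC$ and $U_\CC$, and the notion of a perfect structure theory are Westerland's \cite{W}. His proof that $\mW_*$ has a perfect structure theory starts from generating primitives which map isomorphically onto the indecomposables. These exist for graded Hopf algebras in his setting, but not for $U(\mathfrak{sl}_2)$, which has no indecomposables. Proposition \ref{mm_prop} makes no such choice, so it also supplies a proof in the ungraded case. His equivalence of categories equips $L$ with a diagonal valued in $U_\CC(L)\ot U_\CC(L)$; the operations in Theorem \ref{lie_intro} involve only tensor powers of $L$. His Poincar\'e-Birkhoff-Witt theorem concerns a limit $A^{(\infty)}$ of iterated associated graded algebras, for primitively generated $A$. Theorem \ref{pbw_intro} replaces this by one filtration of $A$ itself.

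Ardizzoni \cite{A1} recovers any primitively generated braided bialgebra, over any field, as the limit of a tower of enveloping algebras. Each stage imposes relations on the primitives of the one before. The proof of Lemma \ref{gen_lem}(a) is a form of this induction; the projector is what collapses the tower into a single step governed by an operad. Kharchenko \cite{Kh} proves both classical theorems for involutive braidings. Ardizzoni \cite{A2} shows that the filtration by powers of the primitives gives a Nichols algebra exactly in the cosymmetric case. There it agrees with ours, by Remark \ref{classical_rem}.

Meir \cite{Me} uses geometric invariant theory to show that a finite dimensional connected and coconnected Hopf algebra in a braided fusion category of characteristic zero degenerates to a Nichols algebra. Theorem \ref{pbw_intro} gives a natural degeneration without these restrictions. Ma \cite{Ma} defines an integer weight filtration on tensor and quantum shuffle algebras, also by a recursion involving products and primitives. Using mixed Hodge modules, he shows that it is a bialgebra filtration in characteristic zero when the braiding has finite monodromy, and he suspects that this can fail in general. Our filtration is different, and applies to every connected Hopf algebra, at the price of non-integral weights.

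The use of the logarithm of the identity to prove the classical theorems is due to Patras \cite{Pa} and others; see also \cite{Re}. The product (\ref{pi_eqn}) is modelled on Loday's idempotent for generalized bialgebras \cite{Lo}, whose image is the primitives. Here the image is in general larger, and carries cobrackets. In this respect Lie systems resemble the Lie bialgebras of Etingof-Kazhdan dequantization \cite{EK}. The span of $a$ and $b$ in our test algebra has the familiar braiding of Cartan type $A_2$ at $-1$, a standard example of combinatorial rank two. Theorem \ref{no_intro}(a) was suggested by the fact that an ordinary connected Hopf algebra need not be an enveloping algebra, even as an algebra \cite{BGZ}.

Three matters remain open. We describe Lie systems as quotients of standard ones, and have no list of defining identities comparable to the Jacobi identity. We do not claim that $\EE$ is minimal among operads with a perfect structure theory. Finally, we do not know whether the weights in Theorem \ref{pbw_intro} can always be taken to be integers.

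\begin{thebibliography}{BGZ}

\bibitem[A1]{A1} A.~Ardizzoni, \emph{A Milnor-Moore type theorem for primitively generated braided bialgebras}, J. Algebra \textbf{327} (2011), 337--365.

\bibitem[A2]{A2} A.~Ardizzoni, \emph{Universal enveloping algebras of PBW type}, Glasgow Math. J. \textbf{54} (2012), 9--26.

\bibitem[BGZ]{BGZ} K.~Brown, P.~Gilmartin and J.~J.~Zhang, \emph{Connected (graded) Hopf algebras}, arXiv:1601.06687.

\bibitem[EK]{EK} P.~Etingof and D.~Kazhdan, \emph{Quantization of Lie bialgebras, II}, Selecta Math. \textbf{4} (1998), 213--231.

\bibitem[HS]{HS} I.~Heckenberger and H.-J.~Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.

\bibitem[Kh]{Kh} V.~K.~Kharchenko, \emph{Connected braided Hopf algebras}, J. Algebra \textbf{307} (2007), 24--48.

\bibitem[Lo]{Lo} J.-L.~Loday, \emph{Generalized bialgebras and triples of operads}, Ast\'erisque \textbf{320} (2008).

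\bibitem[Ma]{Ma} Z.~Y.~Ma, \emph{Weight filtration of Hurwitz spaces and quantum shuffle algebras}, arXiv:2601.03871.

\bibitem[Me]{Me} E.~Meir, \emph{Geometric perspective on Nichols algebras}, arXiv:1907.11490.

\bibitem[MM]{MM} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[Pa]{Pa} F.~Patras, \emph{L'alg\`ebre des descentes d'une big\`ebre gradu\'ee}, J. Algebra \textbf{170} (1994), 547--566.

\bibitem[Re]{Re} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem[Sc]{Sch} P.~Schauenburg, \emph{A characterization of the Borel-like subalgebras of quantum enveloping algebras}, Comm. Algebra \textbf{24} (1996), 2811--2823.

\bibitem[W]{W} C.~Westerland, \emph{Structure theorems for braided Hopf algebras}, arXiv:2406.13874.

\end{thebibliography}

\end{document}
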